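\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Gb}{\overline{\Gamma}}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\nega}{neg}

\begin{document}

\title{Factorial Schubert varieties of classical type and of affine type $\tilde A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the factorial Schubert varieties in the full flag varieties of types $B$, $C$, $D$ and $\tilde A$. As a consequence, we find an algebraic generating function for their number in each type, answering the factorial case of a question of Abe and Billey. We also show that the pattern criterion for factoriality in type $A$, due to Bousquet-M\'elou and Butler, holds for affine permutations.
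\end{abstract}
\maketitle

\section{Introduction}

Let $W$ be the Weyl group of a complex full flag variety $X$ of finite or affine type. The Schubert variety $X(w)$ of an element $w\in W$ is \emph{factorial} if its local rings are unique factorization domains, or equivalently, if all of its Weil divisors are Cartier. Smooth varieties are factorial, and smooth Schubert varieties are well understood. In type $A$ they are indexed by the permutations avoiding $3412$ and $4231$ \cite{LS90}, and were counted by Haiman \cite{Ha92}. Richmond and Slofstra counted them in types $B$, $C$ and $D$ \cite{RS17} and in affine type $\tilde A$ \cite{RS18}.

For factorial Schubert varieties, the corresponding results in type $A$ are due to Bousquet-M\'elou and Butler \cite{BMB07}. Answering a question of Woo and Yong, they showed that $X(w)$ is factorial if and only if $w$ avoids $4231$ and every occurrence of $3412$ extends to an occurrence of $45312$, and they computed the generating function for these permutations. Abe and Billey \cite{AB16} asked for generating functions counting smooth, factorial and Gorenstein Schubert varieties in the other types. Factoriality of a given $X(w)$ can be tested in any type with the Chevalley formula (see for instance \cite{En21,LRY25}). However, to our knowledge no classification or enumeration is known for any infinite family other than type $A$.

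In this paper we settle the factorial case of this question for the remaining classical types, and for affine type $\tilde A$. We do not treat the Gorenstein case or the exceptional types. Let
\begin{equation*}
 y=\frac{1-2t-\sqrt{1-4t}}{2t}=t+2t^2+5t^3+\cdots\qquad\text{and}\qquad Q=1-y(1+y)^2,
\end{equation*}
so that $y=t(1+y)^2$.

\begin{thm}\label{T:enum}
For $n\ge2$, the number of factorial Schubert varieties in the full flag variety of type $B_n$, $C_n$, $D_n$ or $\tilde A_{n-1}$ is the coefficient of $t^n$ in, respectively,
\begin{align*}
 F_B&=\frac{(1+y)^2(1-y+y^3)}{Q}, &
 F_C&=\frac{(1+y)^2(1-y)}{Q},\\
 F_D&=\frac{2+y-4y^2+4y^4+8y^5+2y^6}{(1+y)\,Q}, &
 F_{\tilde A}&=t\frac{d}{dt}\log\frac{(1-y^2)^2}{Q}.
\end{align*}
\end{thm}

The first values are given in Table \ref{TBL:count}.

\begin{table}[h]
\begin{tabular}{lrrrrrr}
\toprule
 & $n=2$ & $n=3$ & $n=4$ & $n=5$ & $n=6$ & $n=7$\\
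\midrule
$B_n$ & 7 & 30 & 136 & 626 & 2893 & 13380\\
$C_n$ & 7 & 29 & 127 & 569 & 2578 & 11753\\
$D_n$ & 4 & 22 & 111 & 543 & 2608 & 12376\\
$\tilde A_{n-1}$ & 5 & 31 & 181 & 996 & 5255 & 26916\\
\bottomrule
\end{tabular}
\medskip
\caption{Numbers of factorial Schubert varieties.}
\label{TBL:count}
\end{table}

All four sequences have the same growth rate. Let $\eta$ be the real root of $\eta(1+\eta)^2=1$, and let $\rho:=\eta^2\approx0.21676$.

\begin{cor}\label{C:asymp}
In each of the four types, the number of factorial Schubert varieties is asymptotic to $c\rho^{-n}$ for some $c>0$. In type $\tilde A$ we have $c=1$.
\end{cor}
\begin{proof}
The series $y(1+y)^2$ has positive coefficients, converges for $|t|<1/4$, and equals $1$ at $t=\rho$, where $y=\eta$. So $\rho$ is the only zero of $Q$ with $|t|\le\rho$, and it is simple. The numerators of $F_B$, $F_C$ and $F_D$ are positive at $\rho$, and $|y|<1$ on this disc. The result follows from \cite[Chapter IV]{FS09}, since the principal part of $F_{\tilde A}$ at $\rho$ is $\rho/(\rho-t)$.
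\end{proof}

Theorem \ref{T:enum} comes from a description of the elements being counted. Join $i<j$ by an edge if $w(i)>w(j)$ and there is no $k$ with $i<k<j$ and $w(i)>w(k)>w(j)$, and call the resulting graph $G(w)$. In affine type we show:

\begin{thm}\label{T:affine}
For an affine permutation $w$, the following are equivalent:
\begin{enumerate}[(a)]
\item $X(w)$ is factorial.
\item $G(w)$ is a forest.
\item $w$ avoids $4231$, and every occurrence of $3412$ in $w$ extends, by adding a middle entry, to an occurrence of $45312$.
\end{enumerate}
\end{thm}

In types $B$, $C$ and $D$, the graph of a factorial Schubert variety can have cycles. We list all the possibilities in Propositions \ref{P:visible}, \ref{P:cycle} and \ref{P:typeD}. One consequence is the following, where \emph{$\Q$-factorial} means that every Weil divisor has a nonzero multiple which is Cartier.

\begin{cor}\label{C:Qfact}
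Let $w$ be a signed permutation. The Schubert variety of $w$ in type $B$ (equivalently, in type $C$) is $\Q$-factorial if and only if at least one of these two varieties is factorial.
\end{cor}

The paper is organized as follows. In Section \ref{S:divisors}, we express factoriality in terms of $G(w)$ and prove Theorem \ref{T:affine}. In Section \ref{S:trees}, we decompose trees into simple pieces, which gives the enumeration in affine type. Finally, in Section \ref{S:signed} we treat signed permutations and finish the proof of Theorem \ref{T:enum}.

\section{Schubert divisors and Hasse diagrams}\label{S:divisors}

Let $\ell$ be the length function of $W$, and let $\Delta(w)$ be the set of coroots $\beta^\vee$, where $\beta$ is a positive real root with $\ell(ws_\beta)=\ell(w)-1$. We say that $\Delta(w)$ is \emph{primitive} if it is part of a $\Z$-basis of the coroot lattice. The following criterion is standard; we include the argument so that it is clear that it covers affine type.

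\begin{prop}\label{P:criterion}
$X(w)$ is factorial if and only if $\Delta(w)$ is primitive, and $\Q$-factorial if and only if $\Delta(w)$ is linearly independent.
\end{prop}
\begin{proof}
We refer to \cite{Ku02} for the facts used here. The variety $X(w)$ is normal and its open cell is an affine space, so its class group is generated by the divisors $X(ws_\beta)$ with $\beta^\vee\in\Delta(w)$. By the Chevalley formula, the line bundle $L(\lambda)$ of a weight $\lambda$ has divisor class $\sum\langle\lambda,\beta^\vee\rangle[X(ws_\beta)]$. If $\Delta(w)$ is primitive, then every divisor class has this form, and hence is Cartier.

Conversely, suppose that $D=\sum m_\beta X(ws_\beta)$ is Cartier. Since $X(w)$ is a union of cells of $X$, and all cells have even real dimension, the map $H^2(X,\Z)\to H^2(X(w),\Z)$ is onto. So $c_1(\mathcal O(D))=c_1(L(\lambda))$ for some $\lambda$. Capping with the fundamental class gives $m_\beta=\langle\lambda,\beta^\vee\rangle$ for all $\beta$. If this holds for all integers $m_\beta$, then $\Delta(w)$ is primitive. The same argument with rational coefficients gives the second statement.
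\end{proof}

We identify a permutation $w$ with its \emph{diagram}, the set of points $(i,w(i))$ in the plane. Finite diagrams are considered up to increasing changes of the two coordinates. Write $p\succ q$ if $p$ is north-west of $q$, and $p<q$ if $p$ is south-west of $q$. The words \emph{comparable}, \emph{chain} and \emph{maximal} always refer to $\succ$. If $p\succ q$, let $\Box(p,q)$ be the open rectangle with corners $p$ and $q$. Then $G(w)$ is the Hasse diagram of $\succ$, so $pq$ is an edge if and only if $\Box(p,q)$ contains no point of $w$. We call $w$ \emph{connected} if $G(w)$ is connected, and a \emph{tree} if $G(w)$ is a finite tree.

We will use the following observation constantly.

\begin{lemma}\label{L:side}
If a point $r$ is incomparable with every point of a connected subgraph $K$ of $G(w)$, then either $r<K$ or $r>K$.
\end{lemma}
\begin{proof}
Otherwise $K$ has an edge $pq$ with $p<r<q$. But then $p<q$.
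\end{proof}

In particular, the components of $G(w)$ are linearly ordered by $<$.

Recall that an affine permutation of size $n\ge2$ is a bijection $w:\Z\to\Z$ such that $w(i+n)=w(i)+n$ and $\sum_{i=1}^n(w(i)-i)=0$. These form the Weyl group of type $\tilde A_{n-1}$. The diagram of $w$ is invariant under the translation $\tau$ by $(n,n)$, and $\ell(w)$ is the number of $\tau$-orbits of pairs $p\succ q$ \cite[Section 8.3]{BB05}. Either $G(w)$ is connected, or all of its components are finite. Indeed, an infinite component is the first or the last one, so it is $\tau$-invariant, and is then unbounded in both directions.

\begin{proof}[Proof of Theorem \ref{T:affine}]
A reflection which lowers $w$ exchanges the heights of a pair $p\succ q$, and of all its translates. Suppose that $\Box(p,q)$ has width $a$ and height $b$, and contains $N$ points. The orbits of $p$ and $q$ contribute $\lfloor a/n\rfloor+\lfloor b/n\rfloor+1$ to the length before the exchange, and $\bigl|\lfloor a/n\rfloor-\lfloor b/n\rfloor\bigr|$ after it. So the length drops by
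\begin{equation*}
 1+2N+2\min\bigl(\lfloor a/n\rfloor,\lfloor b/n\rfloor\bigr).
\end{equation*}
Call an edge of $G(w)$ \emph{short} if $a<n$ or $b<n$, and let $\Gb$ be the quotient by $\tau$ of the graph of short edges. Then $\Delta(w)$ has one element for each edge of $\Gb$. Modulo the null root $\delta$, these elements are the vectors $e_i-e_j$ of the edges, and the vectors of a forest are part of a basis of the root lattice of type $A_{n-1}$. The signed sum of the coroots around a cycle of $\Gb$ is $d\delta$, where $d$ is the winding number of the cycle. Hence $X(w)$ is factorial if and only if $\Gb$ has no cycle, or has exactly one cycle and its winding number is $\pm1$.

Suppose first that every edge is short. If the components of $G(w)$ are finite, then each maps isomorphically to a component of $\Gb$, and all winding numbers are zero. If $G(w)$ is connected, then it is a connected infinite cyclic cover of $\Gb$. It is then acyclic if and only if $\Gb$ has exactly one cycle, and the winding number of this cycle is automatically $\pm1$. In both cases (a) and (b) are equivalent.

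Now suppose that $pq$ is an edge with $a,b>n$. The rectangles $\tau^l\Box(p,q)$ are empty, and consecutive ones overlap. For $-\lfloor a/n\rfloor\le k\le\lfloor b/n\rfloor$ we have $p\succ\tau^kq$, and $\Box(p,\tau^kq)$ is covered by the rectangles with $l$ between $0$ and $k$. So $p$ is adjacent to all of these points $\tau^kq$. The two extreme values of $k$ give short edges, and these form a cycle of $\Gb$ with winding number at least $2$. Also $p,q,\tau p,\tau q$ is a cycle of $G(w)$. Thus (a) and (b) both fail.

Finally, the graph of the restriction of $w$ to a finite interval of positions is an induced subgraph of $G(w)$. So each of (b) and (c) holds for $w$ if and only if it holds for all such restrictions. For finite permutations, (b) and (c) are equivalent by \cite{BMB07}, where the patterns are written in reverse.
\end{proof}

We now turn to signed permutations, which are the permutations $w$ of $\{\pm1,\ldots,\pm n\}$ with $w(-i)=-w(i)$. Their diagrams are symmetric under $p\mapsto-p$. Let $\inv(w)$ be the number of pairs $p\succ q$, and let $\nega(w)$ be the number of points in the north-west quadrant. The length is $(\inv+\nega)/2$ in types $B$ and $C$, and $(\inv-\nega)/2$ in type $D$ \cite[Sections 8.1 and 8.2]{BB05}. The Weyl group of type $D_n$ consists of the signed permutations with $\nega(w)$ even. However, we use the second formula to define $\Delta(w)$ in type $D$ for all signed permutations.

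A pair $p\succ q$ is \emph{central} if $\Box(p,q)$ contains the origin. A point $p$ is \emph{visible} if $p\succ-p$ and $\Box(p,-p)$ is empty. A \emph{link} is a central pair $p\succ q$ with $q\ne-p$, such that $\Box(p,q)$ contains no points other than possibly $-p$ or $-q$.

\begin{lemma}\label{L:central}
If $p\succ q$ is a central edge, then $p$ and $-q$ are visible. If $w$ has a link, then it has two visible points, or a visible point which is not maximal.
\end{lemma}
\begin{proof}
Let $p\succ q$ be a central edge with $q\ne-p$. Then $p$ and $-q$ are incomparable, so $\Box(p,q)$ contains the left half or the upper half of $\Box(p,-p)$. By symmetry $\Box(p,-p)$ is empty, and the same argument applies to $-q$. Now let $p\succ q$ be a link which is not an edge. After replacing it with $-q\succ-p$ if necessary, we have $p\succ-q\succ q$. Then $-q$ is visible and not maximal.
\end{proof}

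Let $\Gamma$ be the graph obtained from $G(w)$ by deleting the central edges, and let $\Gb$ be its quotient by $p\mapsto-p$. The graph $\Gb$ can have double edges, which we count as cycles. A cycle is \emph{odd} if it lifts to a path from a point to its negative.

\begin{prop}\label{P:signed}
Let $w$ be a signed permutation.
\begin{enumerate}[(a)]
\item In type $C$, the set $\Delta(w)$ is primitive if and only if $\Gb$ is a forest with at most one visible point in each component.
\item In type $B$, it is primitive if and only if either $\Gb$ is a forest and there is at most one visible point, or $\Gb$ has exactly one cycle, this cycle is odd, and there is no visible point.
\item In type $D$, it is primitive if and only if the graph obtained by adding the links to $\Gb$ has no cycle, or has exactly one cycle and this cycle is odd.
\end{enumerate}
\end{prop}
\begin{proof}
We first recall the covering relations, which are due to Incitti \cite{In05}. A reflection which lowers $w$ exchanges the heights of a pair $p\succ q$, and of $-q\succ-p$. Let $N$ be the number of points in $\Box(p,q)$ other than $-p$ and $-q$. The drop in $(\inv,\nega)$ is $(2+4N,0)$ if the pair is not central, $(1+2N,1)$ if $q=-p$, and $(4+4N,2)$ otherwise. So in types $B$ and $C$, the elements of $\Delta(w)$ correspond to the edges of $\Gb$ and the visible points. In type $D$, they correspond to the edges of $\Gb$ and the links, taken up to symmetry.

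An edge or a link has a coroot of the form $\pm e_i\pm e_j$. A visible point has coroot $e_i$ in type $C$ and $2e_i$ in type $B$. The coroot lattice is $\Z^n$ in type $C$, and the lattice $\Lambda$ of vectors with even sum in types $B$ and $D$. The signed sum of the coroots around a cycle is $\pm2e_i$ if the cycle is odd, and zero otherwise.

So the coroots of a component with vertex set $K$ are independent if and only if the component is acyclic with at most one visible point, or has exactly one cycle, which is odd, and no visible point. (In type $D$, we include the links and disregard visible points.) The edges of an acyclic component span a saturated sublattice of $\Z^K$, contained in $\Lambda$. Adding a vector $e_i$ gives $\Z^K$. Adding $2e_i$, or an edge closing an odd cycle, gives $\Z^K\cap\Lambda$. If $\Delta(w)$ is independent and $c$ components are of this last kind, then its span has index $2^c$ in its saturation in $\Z^n$. Thus $\Delta(w)$ is primitive if and only if $c=0$ in type $C$, or $c\le1$ in types $B$ and $D$.
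\end{proof}

\section{Trees and enumeration in affine type $\tilde A$}\label{S:trees}

Call a point $p$ of a diagram \emph{initial} if no point is south-west of it, and \emph{final} if no point is north-east of it. Suppose that $u$ and $v$ are finite diagrams sharing one point $p$, which is final in $u$ and initial in $v$. Place $p$ at the origin, and rescale so that on each of the four half-axes, the coordinates coming from $u$ are smaller than those coming from $v$. We denote the union by $u*v$. Checking the quadrants shows that for $a\in u$ and $b\in v$ different from $p$,
\begin{equation}\label{E:product}
 \text{$a$ and $b$ are comparable if $a\succ p\succ b$ or $b\succ p\succ a$, and otherwise $a<b$.}
\end{equation}
Hence $G(u*v)$ consists of $G(u)$ and $G(v)$ glued at $p$. Initial points of $u$ remain initial, final points of $v$ remain final, and the product is associative.

A tree with a root $p$ is \emph{upper} if every other point is $\succ p$, is \emph{lower} if every other point is $\prec p$, and is a \emph{bead} if every other point is comparable with $p$. The root of a bead is both initial and final. In this section, generating functions count diagrams by their number of points.

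Deleting the root of an upper tree leaves an arbitrary sequence of upper trees, ordered by $<$. So the generating function for upper trees, and also for lower trees, satisfies $U=t/(1-U)$, which gives
\begin{equation*}
 U=t(1+y)=\frac{y}{1+y}\qquad\text{and}\qquad\frac1{1-U}=1+y.
\end{equation*}
A bead is an upper tree and a lower tree with a common root, so the generating function for beads is $U^2/t=y$.

Let $(p_j)$ be a path in a connected acyclic graph $G(w)$. Deleting the edges of the path leaves a tree $T_j$ rooted at each $p_j$. Deleting only the edge $p_jp_{j+1}$ leaves two parts, $L_j\ni p_j$ and $R_j\ni p_{j+1}$. If $p_j\succ p_{j+1}$, then
\begin{equation}\label{E:bridge}
 \text{$a\in L_j$ and $b\in R_j$ are comparable if and only if $a\succeq p_j$ and $p_{j+1}\succeq b$,}
\end{equation}
because a saturated chain is a path in $G(w)$. The analogous statement holds if $p_j\prec p_{j+1}$. We refer to the choice between these two cases as the \emph{direction} of the edge.

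\begin{prop}\label{P:beads}
Trees with a marked initial point and a marked final point are in bijection with sequences of beads $T_0,\ldots,T_m$, where $m\ge0$, together with a direction for each of the $m$ edges joining consecutive roots.
\end{prop}
\begin{proof}
Let $p_0,\ldots,p_m$ be the path from the initial point to the final point. Suppose that $a\in L_j$ and $b\in R_j$ are incomparable. By \eqref{E:bridge}, either $a$ is incomparable with all of $R_j$, or $b$ is incomparable with all of $L_j$. No point is north-east of $p_m\in R_j$ or south-west of $p_0\in L_j$, so in both cases Lemma \ref{L:side} gives $a<b$. Therefore the rooted trees $T_j$ and the directions determine the diagram.

Next, suppose that $a\in T_j$ and $a>p_j$. Then $j<m$ and $a$ is incomparable with $p_{j+1}$. So $p_j<a<p_{j+1}$, which is impossible. In the same way no point of $T_j$ is south-west of $p_j$, so $T_j$ is a bead.

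Conversely, any beads and directions are realized by $T_0*E_1*T_1*\cdots*E_m*T_m$, where $E_j$ is the diagram formed by two comparable points $p_{j-1}$ and $p_j$.
\end{proof}

Let $R$ be the generating function for trees with a marked final point, let $\Theta$ be the generating function for trees, and let $F$ be the generating function for finite diagrams, including the empty one, whose graph is a forest. The series $\Theta$ and $F$ were first computed in \cite{BMB07}.

\begin{cor}\label{C:trees}
We have
\begin{equation*}
 R=\frac{U(1-y)}{1-2y},\qquad \Theta=t+\frac{U^2(1-y)}{1-2y},\qquad
 F=\frac1{1-\Theta}=\frac{(1+y)^2(1-2y)}{Q}.
\end{equation*}
\end{cor}
\begin{proof}
The lowest point of a tree is initial. In Proposition \ref{P:beads}, the point $p_0$ is lowest if and only if $T_0$ is upper and, when $m\ge1$, also $p_0\prec p_1$. Hence $R=U+U\sum_{m\ge1}2^{m-1}y^m$. If we also require $p_m$ to be the highest point, then we get $\Theta=t+U^2+U^2\sum_{m\ge2}2^{m-2}y^{m-1}$. Finally, a forest is a sequence of trees.
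\end{proof}

We can now do the enumeration in affine type. As in \cite[Section 4]{RS18} and \cite{MT21}, we count periodic sequences of pieces by marking a point.

\begin{prop}\label{P:affine}
The generating function for affine permutations whose graph is a forest is $F_{\tilde A}$.
\end{prop}
\begin{proof}
A bijection with $w(i+n)=w(i)+n$ has a unique vertical shift which is an affine permutation. So an affine permutation is the same as a periodic diagram with a marked point, namely the point in position $0$. If the components are finite, then one period is a sequence of trees with a marked point in the first tree. These contribute $t\Theta'/(1-\Theta)$.

If $G(w)$ is connected and acyclic, then its quotient by $\tau$ has exactly one cycle. This lifts to a path $(p_j)_{j\in\Z}$ with $\tau p_j=p_{j+m}$ for some $m\ge1$, and the trees $T_j$ are finite. The set $R_j$ is unbounded to the north-east and $L_j$ is unbounded to the south-west, so the proof of Proposition \ref{P:beads} applies. Hence the $T_j$ are beads, and together with the directions they determine the diagram. Both directions occur, since $p_0<p_m$.

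Conversely, take an $m$-periodic sequence of beads and directions in which both directions occur. The finite products define a horizontal and a vertical order on the union of the beads. By \eqref{E:product} we have $T_j<T_l$ whenever $l\ge j+m$. So both orders are isomorphic to $\Z$, and shifting the index by $m$ translates both by the number of points in a period. This gives a periodic diagram with the prescribed graph. Thus the connected case contributes $ty'\sum_{m\ge1}(2^m-2)y^{m-1}$. The sum of the two contributions is
\begin{equation*}
 t\frac{d}{dt}\log\frac{F\,(1-y)^2}{1-2y}=t\frac{d}{dt}\log\frac{(1-y^2)^2}{Q}.\qedhere
\end{equation*}
\end{proof}

For signed permutations we need one more count. Note that any two final points are comparable.

\begin{lemma}\label{L:twofinal}
The generating function for triples $(S,z,z')$, where $S$ is a tree and $z\succeq z'$ are final points, is
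\begin{equation*}
 P=\frac{y(1-y+y^2)}{1-2y}.
\end{equation*}
The triples for which $(S,z)$ is lower have generating function $y$, and so do those for which $(S,z')$ is upper.
\end{lemma}
\begin{proof}
Consecutive final points are adjacent. Indeed, a point in the rectangle between them would be equal to, or south-west of, a final point lying between them. So the path from $z$ to $z'$ is a chain of final points $p_0\succ\cdots\succ p_m$. By \eqref{E:bridge} and Lemma \ref{L:side}, a point of $L_j$ which is not $\succeq p_j$ is south-west of $R_j$, and a point of $R_j$ which is not $\preceq p_{j+1}$ is south-west of $L_j$. It follows that the rooted trees $T_j$ determine $S$.

It also follows that points of these two kinds cannot both exist. In other words, for each $j<m$, either $T_0,\ldots,T_j$ are all upper, or $T_{j+1},\ldots,T_m$ are all lower. Let $i$ be the least index such that $T_i$ is not upper, with $i=m$ if there is none. Then the trees before $T_i$ are upper, the trees after $T_i$ are lower, and the root of $T_i$ is final.

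Every such sequence occurs. Start with the chain, and multiply on the left by $T_0,\ldots,T_{i-1}$, then by $T_m,\ldots,T_{i+1}$, and lastly by $T_i$. When we reach $T_j$, all points placed so far are comparable with $p_j$, so $p_j$ is initial and the product is defined. Separating the cases $i=m$ and $i<m$, we get
\begin{equation*}
 P=(1+y)R+(1+y)(R-U)y,
\end{equation*}
which simplifies to the stated formula. Finally, $(S,z)$ is lower if and only if every $T_j$ is lower, which gives $\sum_{m\ge0}U^{m+1}=y$. The case where $(S,z')$ is upper is the same.
\end{proof}

\section{Enumeration in types $B$, $C$ and $D$}\label{S:signed}

In this section, a signed permutation with $2n$ points has weight $t^n$. At most one component of $G(w)$ is symmetric, and we call it the \emph{core} of $w$. The remaining components form a diagram $u$ to the north-east of the core and the diagram $-u$ to its south-west. They contain no central pairs and give no odd cycles. So in each type, Proposition \ref{P:signed} shows that $\Delta(w)$ is primitive if and only if $G(u)$ is a forest, and the core is empty or satisfies the condition of that proposition. It remains to classify the cores.

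We begin with two constructions. The first attaches a tree to a maximal point.

\begin{lemma}\label{L:attach}
Let $v$ be a connected signed permutation, and let $p$ be a maximal point such that $G(v)\setminus p$ is connected. Let $T$ be a tree with root $p$. Consider the signed permutations $w\supseteq v$ whose graph is obtained from $G(v)$ by attaching $T$ at $p$ and $-T$ at $-p$.
\begin{enumerate}[(a)]
\item If $T$ is upper, then there is exactly one such $w$.
\item Otherwise, the possibilities are $T*v*(-T)$, if $p$ is initial in $v$ and final in $T$, and $(-T)*v*T$, if $p$ is final in $v$ and initial in $T$. When both are defined, they are different.
\end{enumerate}
\end{lemma}
\begin{proof}
Call a point of $T$ \emph{loose} if it is not $\succeq p$. Since $p$ is maximal in $v$, a loose point is incomparable with the connected set $w\setminus T$, and so lies on one side of it. All loose points lie on the same side. Indeed, if $a<w\setminus T<b$, then $a<-b$, and by symmetry $-b<a$.

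A point outside $T$ which is not $\prec p$ is incomparable with $T$, and so lies on the same side of $T$ as it does of $p$. The same statements hold for $-T$. Hence $w$ is determined by $v$, $T$, and the side of the loose points, if there are any. If $T$ is upper, then we obtain $w$ by replacing $p$ and $-p$ with very small copies of $T$ and $-T$. This proves (a).

Suppose that there are loose points, and that they lie to the south-west. Then no point outside $T$ is south-west of $T$, so $p$ is initial in $v$. Choose $q\in v$ with $q\prec p$. A point $a>p$ of $T$ would be loose, giving $p<a<q$. So $p$ is final in $T$. Under these two conditions $T*v*(-T)$ is defined, is symmetric, and has the required properties by \eqref{E:product}. The other side is analogous.
\end{proof}

Reflection in the antidiagonal preserves $\succ$ and reverses $<$. So the rooted trees allowed in each of the two cases of (b) have generating function $R-U$. We record that
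\begin{equation*}
 R-U=\frac{Uy}{1-2y}\qquad\text{and}\qquad 2R-U=\frac{U}{1-2y}.
\end{equation*}

For the second construction, let $z$ and $z'$ be any two final points of a tree $S$, possibly equal. Place $S$ in the south-west quadrant and $-S$ in the north-east quadrant. Add a point $p$ whose horizontal position is immediately to the left of $z$ and whose height is immediately above $-z'$, and add $-p$. Call the result $K(S,z,z')$. In this diagram $p$ is maximal and $p\succ-p$. The other points $\prec p$ are the points $\preceq z$ of $S$ and the points $\preceq-z'$ of $-S$. The following facts are immediate.
\begin{itemize}
\item If $z\succeq z'$, then the neighbours of $p$ are $z$ and $-z'$, and no point is visible.
\item If $z\prec z'$, then the neighbours of $p$ are $z$, $-z'$ and $-p$, and $p$ is the only visible point.
\item The point $p$ is initial if and only if $(S,z)$ is lower, and final if and only if $(S,z')$ is upper.
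\end{itemize}

\begin{lemma}\label{L:K}
Let $p$ be a maximal point of a signed permutation $v$. Suppose that $G(v)\setminus\{p,-p\}$ consists of two trees which are exchanged by the symmetry, and that $p$ has exactly one neighbour in each. Then $(v,p)$ comes from a unique triple $(S,z,z')$ as above.
\end{lemma}
\begin{proof}
Neither $p$ nor $-p$ is an interior point of a chain, so the two trees are incomparable. Name them so that $S<-S$, and let $z\in S$ and $-z'\in-S$ be the neighbours of $p$. A point $a$ of either tree with $z<a<-z'$ would satisfy $a\prec p$, and hence $a\preceq z$ or $a\preceq-z'$. So there is no such point, which means that $z$ and $z'$ are final in $S$.

By Lemma \ref{L:side}, applied to the edges at $p$, the points of $S$ incomparable with $p$ are south-west of $p$, and those of $-S$ are north-east of $p$. Also $p\succ-p$, since $p$ is to the left of $z$ and above $-z'$. So every pair of points is related as in $K(S,z,z')$.
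\end{proof}

We can now classify the cores, starting with those of type $C$. If a connected $w$ has no visible point, then $\Gamma=G(w)$ by Lemma \ref{L:central}, and so $\Gb$ has an odd cycle. If it does have a visible point, then every component of $\Gb$ contains one.

\begin{prop}\label{P:visible}
Let $k\ge1$. Let $v_k$ consist of points $p_1<\cdots<p_k$ in the north-west quadrant and their negatives. The connected signed permutations with $k$ visible points, for which $\Gb$ is a forest with one visible point in each component, are those obtained from $v_k$ by attaching a tree $T_i$ at each $p_i$ as in Lemma \ref{L:attach}. Here all of the $T_i$ are upper, except for at most one of $T_1$ and $T_k$. Their generating function is
\begin{equation*}
 N_k=U^{k-1}(2R-U)=\frac{U^k}{1-2y}.
\end{equation*}
\end{prop}
\begin{proof}
Visible points are pairwise incomparable, so we can label them $p_1<\cdots<p_k$. The graph $\Gamma$ consists of $2k$ trees $T_i\ni p_i$ and $-T_i\ni-p_i$. Since $p_i$ and $p_j$ are visible, a point of $\Box(p_i,-p_j)$ would lie in the north-east or the south-west quadrant. A saturated chain from $p_i$ to $-p_j$ through this point would use no central edge, and so would connect $T_i$ to $-T_j$ in $\Gamma$. Hence each $p_i$ is adjacent to each $-p_j$. By Lemma \ref{L:central} there are no other central edges. So $G(w)$ is $G(v_k)$ with the trees $\pm T_i$ attached.

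If $T_i$ is not upper, then by Lemma \ref{L:attach} either $i=1$ and its loose points lie to the south-west, or $i=k$ and they lie to the north-east. If both cases occurred with $k\ge2$, then the loose points of $T_1$ and of $-T_k$ would each be south-west of the other. Conversely, we can attach the upper trees first and then the remaining tree, if there is one. The visible points of the result are $p_1,\ldots,p_k$, and $\Gb$ has the required form. This gives $N_k=U^k+2U^{k-1}(R-U)$.
\end{proof}

The next family occurs in types $B$ and $D$.

\begin{prop}\label{P:cycle}
The connected signed permutations with no visible point, for which $\Gb$ has exactly one cycle, are those obtained from some $K(S,z,z')$ with $z\succeq z'$ by attaching a tree at $p$ as in Lemma \ref{L:attach}. Their generating function is
\begin{equation*}
 N_0=UP+2y(R-U)=\frac{Uy(1+y+y^2)}{1-2y}.
\end{equation*}
Those with $w(1)=1$ have generating function $tN_1$.
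\end{prop}
\begin{proof}
Here $G(w)=\Gamma$. Counting edges shows that $\Gb$ has exactly one cycle if and only if $G(w)$ has exactly one cycle $Z$. Then $Z=-Z$, and two points of $Z$ are comparable only if they are joined by a monotone arc of $Z$. No monotone arc is symmetric, since its middle edge would give a visible point.

We claim that $Z$ has only one local maximum. The local maxima are linearly ordered by $<$. If $a<a'<a''$, then any point which is $\prec a$ and $\prec a''$ is also $\prec a'$. So maxima which are consecutive on $Z$ are consecutive in this linear order, and it follows that there are at most two. If there were two, and $a$ were one of them, then there would be a unique monotone arc from $a$ to the local minimum $-a$. This arc would be symmetric, and the claim follows.

So $Z$ consists of two monotone arcs from a point $p$ to $-p$, which are exchanged by the symmetry. Remove the trees attached to $Z$ at $p$ and $-p$, keeping their roots. By Lemma \ref{L:K}, what remains is $K(S,z,z')$ for a unique triple, and $z\succeq z'$ since $p$ is not visible. Conversely, every diagram of this form has one cycle and no visible point. The formula for $N_0$ now follows from Lemmas \ref{L:twofinal} and \ref{L:attach}.

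In such a diagram, the points of the south-west quadrant are the points of $S$, and possibly some loose points lying south-west of $S$. So if $w(1)=1$, then $(-1,-1)$ belongs to $S$ and is north-east of the rest of $S$. As $S$ is connected, it is a single point. Conversely, if $S=\{z\}$, then $z$ and $-z$ are related in the same way to every other point, so $z=(-1,-1)$. These diagrams contribute $t(2R-U)=tN_1$.
\end{proof}

In type $D$ there is one more family. Call a signed permutation \emph{normalized} if $w(1)>0$ and $w^{-1}(1)>0$. A point of the north-west quadrant in position $-1$ or at height $1$ is visible. So all the permutations in Proposition \ref{P:cycle} are normalized.

\begin{prop}\label{P:typeD}
Let $w$ be connected and normalized, and suppose that $w$ has a visible point. Then $\Delta(w)$ is primitive in type $D$ if and only if $w=K(S,z,z')$ with $z\prec z'$. These permutations have $w(1)\ne1$, and their generating function is $t(P-R)$.
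\end{prop}
\begin{proof}
Let $p=(-a,b)$ be visible. Since $w$ is normalized, we have $a,b>1$. The points $r=(1,w(1))$ and $r'=(w^{-1}(1),1)$ lie outside $\Box(p,-p)$, so $w(1)>b$ and $w^{-1}(1)>a$. In particular $w(1)\ne1$, and
\begin{equation*}
 p\succ r'\prec r\succ-p.
\end{equation*}
Refine these three relations to saturated chains. Because $p$ is visible, all points on these chains other than $\pm p$ lie in the north-east quadrant. So $\Gamma$ contains a path from $p$ to $-p$ whose interior lies in this quadrant. Together with its negative, this path forms a cycle $Z$, which covers an odd cycle of $\Gb$. Different visible points give different cycles.

Suppose that $\Delta(w)$ is primitive. By Proposition \ref{P:signed}, $p$ is the only visible point. Then $\Gamma$ is connected, $Z$ is its only cycle, and there are no links. A neighbour $q\succ p$ of $p$ would lie in the north-west quadrant, and hence off $Z$. Every saturated chain from $q$ to $-p$ would then pass through $p$, making $q\succ-p$ a link. So $p$ is maximal.

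Next, suppose that $p$ has a neighbour $q\prec p$ off $Z$. Then $q$ is incomparable with the connected set $Z\setminus p$, and so lies on one side of it. The two neighbours of $-p$ on $Z$ are incomparable with $p$, and they lie in the north-east and south-west quadrants. So one of them is north-east of $p$, and the other is south-west of $p$. This gives $q>p$ or $q<p$, a contradiction. Thus Lemma \ref{L:K} applies, and $w=K(S,z,z')$ with $z\prec z'$.

Conversely, such a diagram is normalized, since $p$ is to the left of $z$ and above $-z'$. Its only visible point is maximal, so it has no links by Lemma \ref{L:central}. The graph $\Gb$ has one cycle, which is odd. So $\Delta(w)$ is primitive. By Lemma \ref{L:twofinal}, the triples with $z\prec z'$ have generating function $P-R$, and the points $\pm p$ contribute a factor of $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:enum}]
The affine case follows from Theorem \ref{T:affine} and Proposition \ref{P:affine}. By Propositions \ref{P:criterion}, \ref{P:signed}, \ref{P:visible} and \ref{P:cycle}, the generating functions in types $C$ and $B$ are
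\begin{equation*}
 F\cdot\Bigl(1+\sum_{k\ge1}N_k\Bigr)=F\cdot\frac{1-y}{1-2y}
 \qquad\text{and}\qquad
 F\cdot(1+N_0+N_1)=F\cdot\frac{1-y+y^3}{1-2y}.
\end{equation*}
By Corollary \ref{C:trees}, these are $F_C$ and $F_B$.

For type $D$, let $s$ be the transposition of $1$ and $-1$. The quantity $(\inv-\nega)/2$ counts the positive roots of $D_n$ which $w$ makes negative, and $s$ permutes the positive roots of $D_n$. So primitivity of $\Delta(w)$ depends only on the double coset $\langle s\rangle w\langle s\rangle$. Each double coset contains exactly one normalized element $w$. It contains one element of the Weyl group of type $D_n$ if $w(1)=1$, and two otherwise. A signed permutation is normalized if and only if its core is empty or normalized. By Propositions \ref{P:cycle} and \ref{P:typeD}, the generating function is therefore
\begin{equation*}
 2F\cdot\bigl(1+N_0+t(P-R)\bigr)-F\cdot(t+tN_1)
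 =F\cdot\left(2-t+\frac{ty\,(1+8y+8y^2+8y^3+2y^4)}{(1+y)(1-2y)}\right).
\end{equation*}
Substituting $t=y/(1+y)^2$ and the formula for $F$ gives $F_D$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:Qfact}]
The coroots in types $B$ and $C$ are proportional, so linear independence of $\Delta(w)$ does not depend on the type. Suppose that $\Delta(w)$ is independent. We use the description of independence in the proof of Proposition \ref{P:signed}. The part of $G(w)$ outside the core is a forest. If the core has a visible point, then each of its components in $\Gb$ has one. So each has exactly one and is acyclic, and $\Delta(w)$ is primitive in type $C$. Otherwise, the core is empty or gives a single component of $\Gb$ with exactly one cycle, which is odd. Then $\Delta(w)$ is primitive in type $B$. The converse is clear.
\end{proof}

\end{document}
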